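\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{The size of the exponent in the Meyers inequality for stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sL$ be the operator on $\R^d$ with jump kernel $A(x,y)|x-y|^{-d-\al}$,
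where $\al\in(0,2)$ and $A$ is measurable, symmetric, and takes values in
$[\Lambda^{-1},\Lambda]$. Let
$$\Gamma u(x)=\Big(\int_{\R^d}\frac{(u(y)-u(x))^2}{|x-y|^{d+\al}}\,dy\Big)^{1/2}.$$
Bass and Ren showed that weak solutions of $\sL u=h$ have $\Gamma u\in L^p$ for
some $p>2$. We study the supremum $p_*$ of these exponents. In every dimension
$d\ge2$ we prove that $p_*\to 2\Lambda/(\Lambda-1)$ as $\al\to2$. For each fixed
$\al$ we give an explicit dimension-free lower bound, and we show that $p_*-2$
has exact order $1/\Lambda$ as $\Lambda\to\infty$. We also prove that
$u\in H^{\al/2+\delta}$ whenever
$\delta<\frac1\pi\arcsin\big(\frac{2\Lambda}{\Lambda^2+1}\sin\frac{\pi\al}2\big)$,
and that this bound is asymptotically exact as $\al\to2$. As an application, the
semigroup depends on $A$ in a Lipschitz way.
\end{abstract}

\section{Introduction}

A solution of an equation with rough coefficients is known at the outset only to
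have finite energy. Usually it is somewhat better than that. For applications,
such as estimating the effect of an error in the coefficients, one wants to know
how much better. Here we take up this question for stable-like operators.

We begin with the second order case. Suppose $\ba(x)$ is a symmetric matrix with
eigenvalues in $[\Lambda^{-1},\Lambda]$ and $\operatorname{div}(\ba\nabla u)=0$.
Meyers \cite{Meyers} proved that $\nabla u\in L^p_{loc}$ for some $p>2$. In the
plane every $p<2\Lambda/(\Lambda-1)$ will do (\cite{Astala}, \cite{LN}), and this
cannot be improved even when $\ba$ is scalar (\cite{Faraco}, \cite{AFS}). Iwaniec
and Sbordone \cite{IS} conjectured the same range in all dimensions. Recently
Agazzi et al.\ \cite{Aetal} found the $L^p$ norm of the Beurling--Ahlfors transform
by a real variable argument, and announced that their method applies to elliptic
equations in all dimensions.

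The nonlocal counterpart is the operator $\sL$ associated with the Dirichlet form
\begin{equation}\label{form}
\sE(u,v)=\int_{\R^d}\int_{\R^d}(u(y)-u(x))(v(y)-v(x))\frac{A(x,y)}{|x-y|^{d+\al}}\,dy\,dx,
\end{equation}
where $A$ is symmetric and $\Lambda^{-1}\le A\le\Lambda$. The role of $|\nabla u|$
is played by the function $\Gamma u$ of the abstract. Bass and Ren \cite{BR} proved
that for $d>\al$ there is some $p>2$ such that solutions of $\sL u=h$ satisfy
\begin{equation}\label{BRineq}
\norm{\Gamma u}_p\le c(\norm h_2+\norm u_2).
\end{equation}
Kuusi, Mingione, and Sire \cite{KMS} discovered that solutions also gain
differentiability, $u\in H^{\al/2+\delta}$ for some $\delta>0$. Other proofs are in
\cite{Sch} and \cite{ABES}. These papers do not identify the size of the gain.
Balci, Diening, Kassmann, and Lee \cite{BDKL} raised the problem of finding sharp
upper bounds for it, and gave examples with a point singularity. Their solutions lie
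in $H^t_{loc}$ for every $t<1$, so they leave open whether the gain tends to $0$ as
$\Lambda\to\infty$.

Let $p_*$ and $\delta_*$ be the best exponents valid for all such $A$ and all
$h\in L^2\cap L^\infty$; see \eqref{best}. Set
\begin{equation}\label{d0}
\kappa=\frac{2\Lambda}{\Lambda^2+1},\qquad
\delta_0=\frac1\pi\arcsin\Big(\kappa\sin\frac{\pi\al}2\Big),\qquad
p_0=2+\frac{4\delta_0}{\al}.
\end{equation}
Our main result is that for all $d\ge2$ and $\Lambda>1$,
\begin{equation}\label{main1}
\lim_{\al\to2}p_*=\frac{2\Lambda}{\Lambda-1};
\end{equation}
see Theorems \ref{T-meyers} and \ref{T-lam}. For every fixed $\al$ and $d>\al$ we prove
\begin{equation}\label{main2}
p_0\le p_*\le2+\frac{c(d,\al)}\Lambda,\qquad
\delta_0\le\delta_*\le\frac{c(d,\al)}\Lambda,
\end{equation}
the lower bounds for all $\Lambda$ and the upper bounds for large $\Lambda$; see
Theorems \ref{T-diff}, \ref{T-meyers}, and \ref{T-cantor}. Since
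$\delta_0\ge\sin(\pi\al/2)/(\pi\Lambda)$, both gains have exact order $1/\Lambda$.
Theorem \ref{T-casc} shows that the formula for $\delta_0$ is sharp in the sense that,
for all $d\ge2$ and $\Lambda>1$,
\begin{equation}\label{main3}
\lim_{\al\to2}\delta_*/\delta_0=1.
\end{equation}
The inequality \eqref{BRineq} itself holds for the same $p$ as in our lower bounds,
subject to $p<2d/(d-\al)$. An application to the stability of the semigroup is given
in Theorem \ref{T-stab}.

We do not determine $p_*$ or $\delta_*$ exactly for a fixed $\al$. In particular, we
do not know whether $p_*\ge2\Lambda/(\Lambda-1)$ for every $\al$. By Remark
\ref{R-small} this is true when $\al\le1$ and $\Lambda\ge5$.

The bound $\delta_0$ comes from perturbing off a constant coefficient, as in
\cite{Meyers}, in the pair of spaces $H^{\al/2\pm\delta}$, as in \cite{Sch} and
\cite{ABES}; the point is that the relevant constant can be computed. For
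\eqref{main1} we use the Lipschitz truncation of \cite{Aetal}. It cannot be applied
directly, because it saturates the gradient but not the difference quotients. We apply
it instead to each low frequency part of $u$, and show that the resulting test
functions at neighboring scales are close. The example for \eqref{main1} starts from
the staircase laminate of \cite{Faraco} and \cite{AFS}, which we convert into a
nonlocal solution by integrating its flux along segments.

For further work on self-improvement for nonlocal equations, see \cite{LS},
\cite{MS}, and the references in \cite{BDKL}.

\section{Preliminaries}

The letter $c$ denotes positive finite constants that may change from line to line,
and $a\asymp b$ means $c^{-1}b\le a\le cb$. We write $\norm\cdot_p$ for the $L^p$ norm,
$p'$ for the conjugate exponent, and $(\cdot,\cdot)$ for the inner product of $L^2$.
Fix $\Lambda>1$ and $\al\in(0,2)$, and put
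$$s=\al/2,\qquad \eps=2-\al,\qquad k(z)=|z|^{-d-\al},$$
$$D_zu(x)=u(x+z)-u(x),\qquad Du(x,y)=u(y)-u(x).$$
For $\sigma\in(0,1)$ let $[u]_\sigma^2=\iint (Du)^2|x-y|^{-d-2\sigma}\,dy\,dx$. The
Sobolev space $H^\sigma$ consists of the $u\in L^2$ with $[u]_\sigma<\infty$.
In the theorems we assume $d>\al$. The definitions and lemmas of this section do not
need this.

Call $A$ \emph{admissible} if it is measurable, symmetric, and takes values in
$[\Lambda^{-1},\Lambda]$. The form \eqref{form} has domain $\sF=H^s$. Let $\sL$ be its
generator, $P_t$ its semigroup, and $R=\int_0^\infty e^{-t}P_t\,dt$. When $A\equiv1$ we
write $\sE_0$ and $\sL_0$. Given $h\in L^2$, a function $u\in\sF$ is a \emph{weak
solution} of $\sL u=h$ if $\sE(u,v)=-(h,v)$ for all $v\in\sF$. It is enough to check
this for $v\in C_c^\infty$, and it is equivalent to $u=R(u-h)$.

The operators $P_t$ and $R$ are contractions on every $L^p$. The heat kernel is bounded
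by $ct^{-d/\al}$ (see \cite{CK}), so
\begin{equation}\label{ultra}
\norm{P_tf}_p\le ct^{-\beta}\norm f_2,\qquad
\beta=\frac d\al\Big(\frac12-\frac1p\Big),\quad 2\le p\le\infty.
\end{equation}

Let $\sS=\sS(d,\al,\Lambda)$ be the set of all $u$ that are weak solutions for some
admissible $A$ and some $h\in L^2\cap L^\infty$. Such a $u$ is bounded, since
$u=P_1u-\int_0^1P_th\,dt$. Define
\begin{equation}\label{best}
\begin{aligned}
p_*&=\sup\{p\ge2:\Gamma u\in L^p\text{ for all }u\in\sS\},\\
\delta_*&=\sup\{\delta\ge0:\sS\subset H^{s+\delta}\}.
\end{aligned}
\end{equation}

The next two lemmas are proved in Section \ref{S-lemmas}.

\begin{lemma}\label{L-approx}
Let $A_n(x,y)$ equal $A(x,y)$ if $|x-y|>1/n$ and $1$ otherwise, and let $R_n$ be the
corresponding resolvent. If $g\in L^2$, then $R_ng\in H^\al$ and $R_ng\to Rg$ in $\sF$.
If in addition $\al>1$ and $g$ is bounded, then $R_ng$ is Lipschitz.
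\end{lemma}

\begin{lemma}\label{L-lift}
Let $n<d$ and let $U\in\sS(n,\al,\Lambda)$ be bounded with compact support. There exists
$\wt U\in\sS(d,\al,\Lambda)$ such that $U\notin H^\sigma$ implies $\wt U\notin H^\sigma$,
and, for $p\ge2$, $\Gamma U\notin L^p$ implies $\Gamma\wt U\notin L^p$.
\end{lemma}

\section{Higher differentiability}

\begin{theorem}\label{T-diff}
Let $0<\delta<\delta_0$. There exists $c_1$ depending only on $d,\al,\Lambda$, and
$\delta$ such that every weak solution of $\sL u=h$ satisfies
$$[u]_{s+\delta}\le c_1(\norm h_2+\norm u_2).$$
\end{theorem}

\begin{proof}
Note that $\delta<s\wedge(1-s)$. Write $\norm f_{(\sigma)}=\norm{\,|\xi|^\sigma\hat f\,}_2$.
By Plancherel's theorem, $[f]_\sigma^2=C_\sigma\norm f_{(\sigma)}^2$, where
$$C_\sigma=\int_{\R^d}\frac{|e^{iz_1}-1|^2}{|z|^{d+2\sigma}}\,dz
=\frac{2\pi^{1+d/2}\,4^{-\sigma}}{\sin(\pi\sigma)\,\Gamma_E(1+\sigma)\,\Gamma_E(\frac d2+\sigma)}$$
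and $\Gamma_E$ is Euler's gamma function. This is the usual normalizing constant of the
fractional Laplacian (see \cite{Kw}), rewritten by the reflection formula. Since
$\Gamma_E$ is log-convex, $C_\sigma\sin(\pi\sigma)$ is log-concave. Therefore
\begin{equation}\label{ratio}
\frac{C_s^2}{C_{s+\delta}C_{s-\delta}}\ge
\frac{\sin\pi(s+\delta)\,\sin\pi(s-\delta)}{\sin^2\pi s}
=1-\frac{\sin^2\pi\delta}{\sin^2\pi s}>1-\kappa^2 .
\end{equation}

Suppose first that $u\in H^\al$, and define $v$ by $\hat v=|\xi|^{2\delta}\hat u$. Then
$u\in H^{s+\delta}$ and $v\in H^{s-\delta}$. By the Cauchy--Schwarz inequality $\sE$ is
continuous on $H^{s+\delta}\times H^{s-\delta}$, so $\sE(u,v)=-(h,v)$ by density. With
$m=(\Lambda+\Lambda^{-1})/2$ we have $|A-m|\le m\sqrt{1-\kappa^2}$. Hence
\begin{align*}
\sE(u,v)&\ge m\,\sE_0(u,v)-m\sqrt{1-\kappa^2}\,[u]_{s+\delta}[v]_{s-\delta}\\
&=m\Big(C_s-\sqrt{(1-\kappa^2)C_{s+\delta}C_{s-\delta}}\Big)\norm u_{(s+\delta)}^2 .
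\end{align*}
The constant is positive by \eqref{ratio}. Since $2\delta<s+\delta$, we also have
$|(h,v)|\le\norm h_2(\norm u_2+\norm u_{(s+\delta)})$. The estimate follows in this case.

In general let $g=u-h$. We apply the estimate to $R_ng$, which solves the equation with
coefficient $A_n$ and right hand side $R_ng-g$, and obtain
$[R_ng]_{s+\delta}\le c\norm g_2$. Lemma \ref{L-approx} and Fatou's lemma finish the proof.
\end{proof}

\section{Lipschitz truncation}

Let $\sX$ be the set of Lipschitz functions in $H^1(\R^d)$. In this section we attach a
test function to each $f\in\sX$. The truncation, the facts \eqref{t1} and \eqref{t2}, and
the argument for part (1) below are those of \cite{Aetal}, moved from the two-dimensional
torus to $\R^d$. Part (3) is the additional property that the nonlocal problem requires.

\begin{proposition}\label{P-trunc}
Let $2<p<2\Lambda/(\Lambda-1)$. There exist a map $V:\sX\to H^1$ with $V0=0$ and positive
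constants $c_1,c_2$ depending only on $p$ and $\Lambda$ such that the following hold for
$f,g\in\sX$.

\noindent(1) If $\ba(x)$ is a measurable symmetric matrix with eigenvalues in
$[\Lambda^{-1},\Lambda]$, then
$\int\ba\nabla f\cdot\nabla Vf\ge c_1\norm{\nabla f}_p^p$.

\noindent(2) $\norm{\nabla Vf}_{p'}\le c_2\norm{\nabla f}_p^{p-1}$.

\noindent(3) $\norm{Vf-Vg}_{p'}\le c_2\norm{f-g}_p(\norm{\nabla f}_p+\norm{\nabla g}_p)^{p-2}$.
\end{proposition}

\begin{proof}
For $\lam>0$ let $K_\lam$ be the closed convex set of functions in $L^2$ with Lipschitz
constant at most $\lam$. Let $w=w_\lam$ be the $L^2$ projection of $f$ onto $K_\lam$, let
$\eta=\eta_\lam=f-w$, and let $\Omega_\lam=\{\eta\ne0\}$. Thus
\begin{equation}\label{VI}
(\eta,\wt w-w)\le0,\qquad \wt w\in K_\lam.
\end{equation}
Taking $\wt w=0$ gives $(\eta,w)\ge0$. Taking $\wt w=w(\cdot\pm z)$ and adding gives
$(D_z\eta,D_zw)\ge0$. Hence $w$ and $\eta$ have $H^1$ norm at most that of $f$, and
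\begin{equation}\label{t1}
\int\nabla w\cdot\nabla\eta\ge0 .
\end{equation}
Next,
\begin{equation}\label{t2}
|\nabla w|=\lam\ \text{ a.e.\ on }\Omega_\lam,\qquad
\nabla\eta=0\ \text{ a.e.\ off }\Omega_\lam .
\end{equation}
The second statement is standard. For the first, suppose $\eta(x_0)>0$ and $w$ is
differentiable at $x_0$ with $|\nabla w(x_0)|<\lam$. Choose a small ball about $x_0$ on
which $\eta>0$. For small $t>0$ the cone $w(x_0)+t-\lam|x-x_0|$ lies below $w$ on the
boundary of the ball. Replacing $w$ inside the ball by the maximum of the two gives a
function $\wt w\in K_\lam$ that violates \eqref{VI}. The case $\eta(x_0)<0$ is symmetric.

By \eqref{t1} and \eqref{t2}, $|\Omega_\lam|$ is finite and
$\lam|\Omega_\lam|\le\int_{\Omega_\lam}|\nabla f|$. So
$\lam|\Omega_\lam|\le2\int(|\nabla f|-\lam/2)_+$, and
\begin{equation}\label{t3}
\int_0^\infty\lam^{p-1}|\Omega_\lam|\,d\lam\le c\norm{\nabla f}_p^p .
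\end{equation}
The function $\eta_\lam$ is bounded in $H^1$ and vanishes for large $\lam$. It is continuous
in $\lam$ as an element of $L^2$, because $w_\lam/\lam$ is the projection of $f/\lam$ onto
$K_1$. We may therefore define
$$Vf=\int_0^\infty\eta_\lam\,\lam^{p-3}\,d\lam\in H^1 .$$

(1) Let $E=\nabla f$, $B=\ba E$, and $\rho_\pm=\frac12(|B+E|\pm|B-E|)$. Then
$\rho_-\le|E|\le\rho_+$. Also $|B-E|\le\frac{\Lambda-1}{\Lambda+1}|B+E|$, so
$\rho_-\ge\rho_+/\Lambda$. Put
$$Q(\lam)=B\cdot E-\lam|B+E|+\lam^2=(\lam-\rho_+)(\lam-\rho_-).$$
We claim that $(B-\nabla w)\cdot(E-\nabla w)\ge Q(\lam)1_{\{\lam<\rho_+\}}$ a.e. On
$\Omega_\lam$ the left side is at least $Q(\lam)$ by \eqref{t2}, and $Q(\lam)\ge0$ for
$\lam\ge\rho_+$. Off $\Omega_\lam$ the left side is $0$ and $\lam\ge|E|\ge\rho_-$, so the
right side is at most $0$. Using \eqref{t1} and then the claim,
\begin{align*}
\int B\cdot\nabla Vf&\ge\int\!\int_0^{\rho_+}Q(\lam)\lam^{p-3}\,d\lam\,dx
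=\int\frac{\rho_+^{p-1}}{p-1}\Big(\frac{\rho_-}{p-2}-\frac{\rho_+}p\Big)dx\\
&\ge\frac1{p-1}\Big(\frac1{\Lambda(p-2)}-\frac1p\Big)\int\rho_+^p\,dx .
\end{align*}
The constant is positive exactly when $p<2\Lambda/(\Lambda-1)$.

(2) and (3). Let $\wt w,\wt\eta,\wt\Omega_\lam$ correspond to $g$. Let
$O_\lam=\Omega_\lam\cup\wt\Omega_\lam$ and $N=\norm{\nabla f}_p+\norm{\nabla g}_p$. For a
family of functions $\psi_\lam$ write
$$I(\psi)=\int_0^\infty\int_{O_\lam}\psi_\lam^2\,dx\,\lam^{p-3}\,d\lam .$$
Suppose that for some $F\in L^p$,
\begin{equation}\label{t4}
\int(|\psi_\lam|-2t)_+^2\le4\int(|F|-t)_+^2,\qquad t,\lam>0 .
\end{equation}
Taking $t=\tau\lam$ and using \eqref{t3} gives
$I(\psi)\le c\tau^{2-p}\norm F_p^p+c\tau^2N^p$. With $\tau=\norm F_p/N$ we get
\begin{equation}\label{t5}
I(\psi)\le c\norm F_p^2N^{p-2}.
\end{equation}
In particular $I(\phi)\le c\norm\phi_p^2N^{p-2}$ for a single function $\phi$. By the
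Cauchy--Schwarz inequality and duality, any family with $\psi_\lam=0$ off $O_\lam$ therefore
satisfies
\begin{equation}\label{t6}
\Big\Vert\int_0^\infty|\psi_\lam|\,\lam^{p-3}\,d\lam\Big\Vert_{p'}\le cI(\psi)^{1/2}N^{(p-2)/2}.
\end{equation}
For (2), take $g=0$ and $\psi_\lam=|\nabla\eta_\lam|\le|\nabla f|+\lam$. Then
$I(\psi)\le cN^p$ by \eqref{t3} and \eqref{t5}.

For (3), take $\psi_\lam=\eta-\wt\eta$. By \eqref{t5} and \eqref{t6} it suffices to prove
\eqref{t4} with $F=f-g$. Let $\Phi(r)=\frac12(|r|-t)_+^2$ and $\zeta=\Phi'(w-\wt w)$. At
almost every point, the gradient of each of $w-\zeta$ and $\wt w+\zeta$ equals $\nabla w$ or
$\nabla\wt w$. So both functions belong to $K_\lam$, and \eqref{VI} gives
$(\eta-\wt\eta,\zeta)\ge0$. By convexity,
$$\int\Phi(f-g)\ge\int\Phi(w-\wt w)+(\zeta,\eta-\wt\eta)\ge\int\Phi(w-\wt w).$$
Since $|\eta-\wt\eta|\le|f-g|+|w-\wt w|$, \eqref{t4} follows.
\end{proof}

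\section{Meyers inequality}

\begin{proposition}\label{P-near2}
Let $2<p<2\Lambda/(\Lambda-1)$. There exist $\al_0<2$ and $c_1$, depending only on $d,p$, and
$\Lambda$, such that if $\al>\al_0$, then
$$\norm{D_zRg}_p\le c_1|z|^{1-\eps/p}\norm g_p,\qquad z\in\R^d,\quad g\in L^2\cap L^p.$$
\end{proposition}

\begin{proof}
We assume $\eps\le1/2$. The constants in this proof do not depend on $\al$. By density we may
take $g$ bounded. By Lemma \ref{L-approx} and Fatou's lemma we may assume $u=Rg\in\sX$. Let
$h=u-g$, so that $\norm u_p+\norm h_p\le3\norm g_p$.

Let $\phi$ be a radial Schwartz function with $\hat\phi=1$ for $|\xi|\le1$ and $\hat\phi=0$ for
$|\xi|\ge2$. For $j\in\Z$ define $u_j$ by $\hat u_j=\hat\phi(2^{-j}\xi)\hat u$, and let
$$a_j=\norm{\nabla u_j}_p,\qquad b_j=\norm{\nabla(u_j-u_{j-1})}_p,\qquad
e_j=\sum_i2^{-|i-j|}b_i .$$
For sequences we use the norms $\norm a_{\eps,q}=(\sum_j2^{-j\eps}|a_j|^q)^{1/q}$. Convolution
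with $2^{-|j|}$ is bounded in each of these norms, uniformly in $\eps\le1/2$ and $q\ge1$. Set
$M=\norm a_{\eps,p}$. This is finite, since $a_j\le c(\norm{\nabla u}_p\wedge2^j\norm u_p)$.

For $p\ge2$, the $L^p$ norms of the Littlewood--Paley pieces of a function $F$ form a sequence
with $\ell^p$ norm at most $c\norm F_p$, by interpolation between $p=2$ and $p=\infty$. With
$F=\nabla u_j$ this gives $\sum_{i<j}b_i^p\le ca_j^p$. Multiply by $2^{-j\eps}$ and sum over $j$.
Since $\sum_{j>i}2^{-j\eps}\ge2^{-i\eps}/\eps$, we obtain
\begin{equation}\label{small}
\norm b_{\eps,p}+\norm e_{\eps,p}\le c\,\eps^{1/p}M .
\end{equation}
Bernstein's inequalities give $a_{j-1}\le ca_j$, $\norm{u_j-u_{j-1}}_p\le c2^{-j}b_j$, and
\begin{equation}\label{bern}
2^j\norm{u-u_j}_p+2^{-j}\norm{\nabla^2u_j}_p\le ce_j .
\end{equation}
So for $z$ in the annulus $Z_j=\{2^{-j}\le|z|<2^{1-j}\}$,
\begin{equation}\label{Dz}
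\norm{D_zu}_p\le c2^{-j}(a_j+e_j).
\end{equation}

Let $v=Vu$ and $v_j=Vu_j$. By Proposition \ref{P-trunc}(3), $v_j\to v$ in $L^{p'}$ as
$j\to\infty$, and
$$\norm{v-v_j}_{p'}\le c2^{-j}f_j,\qquad\text{where } f_j=\sum_{i>j}2^{j-i}b_ia_i^{p-2}.$$
By H\"older's inequality and \eqref{small}, $\norm f_{\eps,p'}\le c\eps^{1/p}M^{p-1}$.

Let $\sE^j$ be the part of the integral \eqref{form} over $y-x\in Z_j$. Since
$\int_{Z_j}k\asymp2^{2j}2^{-j\eps}$, \eqref{Dz} gives
\begin{equation}\label{err1}
\sum_j|\sE^j(u,v-v_j)|\le c\sum_j2^{-j\eps}(a_j+e_j)f_j\le c\,\eps^{1/p}M^p .
\end{equation}
Now write $D_zv_j(x)=\int_0^1z\cdot\nabla v_j(x+tz)\,dt$ and translate in $x$. With
$x_-=x-tz$ and $x_+=x+(1-t)z$,
$$\sE^j(u,v_j)=\int_{Z_j}\int_0^1\int A(x_-,x_+)\,(u(x_+)-u(x_-))\,z\cdot\nabla v_j(x)\,dx\,dt\,k(z)\,dz .$$
By \eqref{bern} and Taylor's formula, $u(x_+)-u(x_-)-z\cdot\nabla u_j(x)$ has $L^p(dx)$ norm at
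most $c2^{-j}e_j$. Using Proposition \ref{P-trunc}(2),
$$\Big|\sE^j(u,v_j)-m_j\int\ba_j\nabla u_j\cdot\nabla v_j\Big|\le c2^{-j\eps}e_ja_j^{p-1},$$
where $m_j=\int_{Z_j}z_1^2k(z)\,dz\asymp2^{-j\eps}$ and
$$\ba_j(x)=\frac1{m_j}\int_{Z_j}\int_0^1A(x_-,x_+)\,z\otimes z\,dt\,k(z)\,dz .$$
The matrix $\ba_j$ is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. Combining
Proposition \ref{P-trunc}(1), \eqref{small}, and \eqref{err1},
$$\sE(u,v)\ge(c_2-c_3\eps^{1/p})M^p\ge\tfrac12c_2M^p$$
if $\eps$ is small enough. On the other hand $v\in H^1\subset\sF$, so $\sE(u,v)=-(h,v)$, and
$$\norm v_{p'}\le\norm{v_0}_{p'}+cf_0\le c\norm u_p^{p-1}+cM^{p-1}.$$
It follows that $M\le c(\norm h_p+\norm u_p)\le c\norm g_p$. Finally
$a_j+e_j\le c2^{j\eps/p}M$, and \eqref{Dz} completes the proof.
\end{proof}

\begin{theorem}\label{T-meyers}
Suppose that either

(a) $2<p<p_0$, or

(b) $2<p<2\Lambda/(\Lambda-1)$ and $\al>\al_0(d,p,\Lambda)$.

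\noindent There exists $c_1$ depending only on $d,\al,\Lambda$, and $p$ such that the following
hold for every admissible $A$ and every weak solution of $\sL u=h$.

\noindent(1) $\norm{\Gamma u}_p\le c_1(\norm h_p+\norm u_p)$. In particular $p_*\ge p$.

\noindent(2) $\norm{\Gamma P_tf}_p\le c_1t^{-\frac12-\beta}\norm f_2$ for $f\in L^2$ and $t>0$, with
$\beta$ as in \eqref{ultra}.

\noindent(3) If also $p<2d/(d-\al)$, then $\norm{\Gamma u}_p\le c_1(\norm h_2+\norm u_2)$.
\end{theorem}

\begin{proof}
In both cases there is $\sigma>s$ such that
\begin{equation}\label{Rp}
\norm{D_zRg}_p\le c(1\wedge|z|^\sigma)\norm g_p,\qquad g\in L^2\cap L^p.
\end{equation}
In case (b) this is Proposition \ref{P-near2}, since $1-\eps/p>s$. In case (a) choose
$\delta<\delta_0$ with $p<2+2\delta/s$. The operator $D_zR$ has norm at most $c|z|^{s+\delta}$ on
$L^2$ by Theorem \ref{T-diff}, and at most $2$ on $L^\infty$. The Riesz--Thorin theorem gives
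\eqref{Rp} with $\sigma=2(s+\delta)/p$.

By Minkowski's inequality, $\norm{\Gamma u}_p^2\le\int\norm{D_zu}_p^2\,k(z)\,dz$. So (1) follows
from \eqref{Rp} with $g=u-h$.

The class of admissible coefficients is invariant under dilations. Hence (1) implies
$\norm{\Gamma u}_p\le c(t^{1/2}\norm h_p+t^{-1/2}\norm u_p)$ for all $t>0$. Take $u=P_tf$ and
$h=P_{t/2}\sL P_{t/2}f$. The spectral theorem gives
$\norm{\sL P_{t/2}f}_2\le ct^{-1}\norm f_2$, and (2) follows from \eqref{ultra}.

If $p<2d/(d-\al)$, then $\beta<1/2$. We obtain (3) by applying (2) in
$u=\int_0^\infty e^{-t}P_t(u-h)\,dt$.
\end{proof}

\begin{remark}\label{R-small}
Scaling shows that (3) fails for $p>2d/(d-\al)$ even when $A\equiv1$.

The function $\arcsin(\kappa\sin x)$ is concave on $[0,\pi]$, so $p_0$ decreases with $\al$. At
$\al=1$ it equals $2+\frac8\pi\arctan\frac1\Lambda$. The function
$(\Lambda-1)\arctan\frac1\Lambda$ is increasing and exceeds $\pi/4$ at $\Lambda=5$. Therefore
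$p_0>2\Lambda/(\Lambda-1)$ when $\al\le1$ and $\Lambda\ge5$.
\end{remark}

\section{An example with large ellipticity ratio}

\begin{theorem}\label{T-cantor}
There exist $c_1$ and $\Lambda_0$ depending only on $d$ and $\al$ such that if
$\Lambda\ge\Lambda_0$, then $p_*\le2+c_1/\Lambda$ and $\delta_*\le c_1/\Lambda$.
\end{theorem}

\begin{proof}
The solution will be singular on a Cantor set of codimension $\al$. The constants in this proof
depend only on $d$ and $\al$.

Define $r<1/2$ by $2^dr^{d-\al}=1$. Let $Q=[-1,1]^d$ and $S_ix=x_i+rx$, where $x_i$ runs over the
$2^d$ points of $\{\pm\frac12\}^d$. The cubes $S_iQ$ are disjoint and lie in the interior of $Q$.
Let $W=Q\setminus\bigcup_iS_iQ$. Choose $\phi\in C_c^\infty$ supported in the interior of $W$, with
$|\phi|\le1$ and $\phi=\pm1$ on balls $P^\pm$. For a word $w=i_1\cdots i_n$ of length $|w|=n$, let
$S_w=S_{i_1}\circ\cdots\circ S_{i_n}$. Let $Q_w,W_w,P_w^\pm$ be the images of $Q,W,P^\pm$ under
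$S_w$. The sets $W_w$ partition $Q$ up to a null set. Let $a=1-\gamma\in[r^{\al/2},1)$, with
$\gamma$ to be chosen, and put
$$u_n=\sum_{|w|=n}\phi\circ S_w^{-1},\qquad u=\sum_{n\ge0}a^nu_n .$$

The support of $u_n$ has measure at most $cr^{n\al}$, and $|\nabla^lu_n|\le cr^{-nl}$ for
$l\le2$. Hence $[u_n]_s\le c$ and $\norm{\sL_0u_n}_\infty\le cr^{-n\al}$. Scaling each term gives
$\norm{\sL_0u_n}_1\le c$. So $u\in\sF$, and $\sE_0(u,\vp)=(b,\vp)$ for $\vp\in C_c^\infty$, where
$b=-\sum a^n\sL_0u_n\in L^1$. If $x\in W_w$ and $|w|=n$, then the supports of the $u_l$ with $l>n$
are disjoint and at distance at least $cr^n$ from $x$. Therefore
\begin{equation}\label{bb}
|b|\le c\sum_{l\le n}a^lr^{-l\al}+ca^nr^{-n\al}\le ca^nr^{-n\al}\qquad\text{on }W_w .
\end{equation}
Outside $Q$ we have $|b(x)|\le c(1+|x|)^{-d-\al}$.

We take $A=\Lambda^{-1}+A'$, with $A'\ge0$ designed to cancel $b$. Let $b^\pm$ be the positive and
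negative parts of $b$. For $|w|=n\ge1$ let
$$m_w^\pm=\frac1\Lambda\int_{Q_w}b^\pm,\qquad
f_w^\pm=\frac{b^\pm}\Lambda1_{W_w}+\Big(\sum_im_{wi}^\pm\Big)\frac{1_{P_w^\pm}}{|P_w^\pm|}.$$
Then $\int f_w^\pm=m_w^\pm$. By \eqref{bb} and the choice of $r$,
$$m_w^\pm\le\frac{ca^nr^{n(d-\al)}}{\Lambda\gamma},\qquad
0\le f_w^\pm\le\frac{ca^nr^{-n\al}}{\Lambda\gamma}.$$
Let $\hat w$ be $w$ with its last letter removed. If $x\in W_w$ and $y\in P_{\hat w}^\pm$, then
$\pm Du(x,y)\ge a^{n-1}-a^n\ge\gamma a^n$. For such pairs define $A'(x,y)=A'(y,x)$ by
$$2A'(x,y)\,|Du(x,y)|\,k(y-x)=f_w^\pm(x)/|P_{\hat w}^\pm|,$$
and let $A'=0$ on all other pairs. Then $A'\le c/(\Lambda\gamma^2)$. Choose $\gamma=c_2/\Lambda$
with $c_2$ so large that $A'\le\Lambda/2$. For large $\Lambda$ this is compatible with
$a\ge r^{\al/2}$, and $A$ is admissible.

Write $\vp_P$ for the average of $\vp$ over $P$. The pairs just considered contribute
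$\pm\big(m_w^\pm\vp_{P_{\hat w}^\pm}-(f_w^\pm,\vp)\big)$ to the form of $A'$. The sum over $w$
telescopes, and $\sum_{|w|=n}m_w^\pm\to0$. We obtain
$$\sE(u,\vp)=\frac1\Lambda\int_{W\cup Q^c}b\,\vp+\sum_i\big(m_i^+\vp_{P^+}-m_i^-\vp_{P^-}\big).$$
Thus $u\in\sS$.

Considering only the pairs in $P_w^+\times P_w^-$, we find
$$\norm{\Gamma u}_p^p\ge c\sum_n\big(a^pr^{-\al(p-2)/2}\big)^n,\qquad
[u]_{s+\delta}^2\ge c\sum_n\big(ar^{-\delta}\big)^{2n}.$$
Since $a=1-c_2/\Lambda$, both series diverge when $p-2=\delta=c_1/\Lambda$, provided $c_1$ and then
$\Lambda$ are large enough.
\end{proof}

\section{Sharpness of the integrability exponent}

\begin{theorem}\label{T-lam}
Let $d\ge2$ and $p>2\Lambda/(\Lambda-1)$. If $\al$ is close enough to $2$, there exists $U\in\sS$
with $\Gamma U\notin L^p$.
\end{theorem}

Together with Theorem \ref{T-meyers} this proves \eqref{main1}.

\begin{proof}
By Lemma \ref{L-lift} we may take $d=2$. We assume $\al>1$. Choose $\ell\in(\Lambda^{-1},1)$ with
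$2/(1-\ell)<p$, and $\Lambda_1\in(\ell^{-1},\Lambda)$. Let $\eta>0$ be small. It will be fixed in
Step 2 in terms of $\Lambda$ and $\Lambda_1$ only.

\medskip\noindent\emph{Step 1: a self-similar laminate.} Let $Q=[0,1]^2$. We construct a map
$f=(f_1,f_2)$ of the plane, equal to the identity outside $Q$, such that almost everywhere
\begin{equation}\label{cone}
\partial_1f_1>0,\qquad \Lambda_1^{-1}\le\frac{\partial_2f_2}{\partial_1f_1}\le\Lambda_1,\qquad
|\partial_2f_1|+|\partial_1f_2|\le\eta^2\partial_1f_1 .
\end{equation}
For small $\tau>0$, let $\psi_1,\psi_2$ be $1$-periodic and piecewise linear, with
$1+\psi_1'\in\{\ell,1+\tau\}$ and $1+\psi_2'\in\{\ell(1+\tau),1+\tau\}$. The proportions of a period
on which $\psi_1'=\tau$ and on which $\psi_2'=\tau$ have product
$$\theta_0=\frac{1-\ell}{1+\tau-\ell}\cdot\frac{1-\ell(1+\tau)}{(1+\tau)(1-\ell)}
=1-\frac{2\tau}{1-\ell}+O(\tau^2).$$
Fix $\tau$ so small that $\theta_0(1+\tau)^p>1$. Set
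$$g_i(x)=x_i+N_i^{-1}\chi_i(x)\psi_i(N_ix_i),\qquad i=1,2,$$
where the $\chi_i$ are smooth cutoff functions with values in $[0,1]$. We take $\chi_1$ supported in
the interior of $Q$ and equal to $1$ on most of $Q$, and then $N_1$ large. Next we take $\chi_2$
supported in the open set where $\chi_1\equiv1$ and $\psi_1'(N_1x_1)=\tau$, equal to $1$ on most of that
set, and then $N_2$ large. Up to arbitrarily small errors, $\nabla g$ is diagonal with
$\partial_1g_1\ge\ell$ and $\partial_2g_2/\partial_1g_1\in[\ell,\ell^{-1}]$. So $g$ satisfies
\eqref{cone}. Also $\nabla g=(1+\tau)I$ on an open subset of $Q$ whose area is as close to $\theta_0$ as
we wish. In this set choose finitely many disjoint closed squares, with sides parallel to the axes and
of a common length $\rho$, whose total area $\theta$ satisfies
\begin{equation}\label{grow}
\theta(1+\tau)^p>1 .
\end{equation}
Since $\theta(1+\tau)^2<\int_Q\det\nabla g=1$, there is $q>2$ with $\theta(1+\tau)^q<1$.

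On each chosen square replace the affine map $g$ by the rescaled copy of $g|_Q$ with the same boundary
values, and repeat indefinitely. The changes at stage $n$ have gradient of $L^q$ norm at most
$c(\theta^{1/q}(1+\tau))^n$. So the maps converge in $W^{1,q}_{loc}$ to a continuous $f$ satisfying
\eqref{cone}. The squares of generation $n$ have total area $\theta^n$. On each of them $f$ has the form
\begin{equation}\label{selfsim}
f(x_0+\rho^nx)=\text{const}+(1+\tau)^n\rho^nf(x),\qquad x\in Q .
\end{equation}
None of this depends on $\al$.

In Step 2 the constants depend only on $\Lambda$. By \eqref{cone}, $|\nabla f|^2\le c\det\nabla f$, and
since $f$ is the identity outside $Q$, it is quasiconformal. We use two standard facts about such maps
(\cite[Chapter 3]{AIM}). First, $\int_O\det\nabla f=|f(O)|$ for open sets $O$. Second, there is $\mu>0$
depending only on the distortion such that
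$$|f(y)-f(x)|\le c\Big(\frac{|y-x|}{|m-x|}\Big)^\mu|f(m)-f(x)|\qquad\text{if }|y-x|\le|m-x| .$$
By the Cauchy--Schwarz inequality, the integral of $|\nabla f|$ over the disk of radius
$t=2^{-j}|m-x|$ about $x$ is then at most $ct2^{-j\mu}|f(m)-f(x)|$. Summing over $j\ge0$,
\begin{equation}\label{riesz}
\int_{|y-x|\le|m-x|}\frac{|\nabla f(y)|}{|y-x|}\,dy\le c|f(m)-f(x)| .
\end{equation}

\medskip\noindent\emph{Step 2: the coefficient.} Let $E=\nabla f_1$,
$B=(\partial_2f_2,-\partial_1f_2)$, and $K=B-E$. Then $\operatorname{div}B=0$, and $E=B=e_1$ outside $Q$.
For a vector field $F$, a function $G$ of two points, and $\vp\in C_c^\infty$, write $z=y-x$ and
$$TF(x,y)=\int_0^1F(x+tz)\cdot z\,dt,\qquad\langle G,\vp\rangle=\iint G\,D\vp\,k(z)\,dy\,dx .$$
Thus $TF$ is antisymmetric and $TE=Df_1$ for almost every pair. Split $TK=G_1+G_2+G_3$ according to the
three regions
$$\{|z|\le1,\ |z_1|\ge\eta|z|\},\qquad\{|z|\le1,\ |z_1|<\eta|z|\},\qquad\{|z|>1\}.$$
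In the first region \eqref{cone} shows that $E\cdot z$ has the sign of $z_1$, and that
$(B\cdot z)/(E\cdot z)$ is within $c\eta$ of $[\Lambda_1^{-1},\Lambda_1]$. Integrating along the segment,
the same is true of $TB/TE=1+G_1/Df_1$.

In the second region $Df_1$ may vanish, so we move $G_2$ to other pairs. Let $\Delta(x,y)$ be the disk
with center $\frac12(x+y)+4|z|e_1$ and radius $|z|$. Write $D\vp(x,y)=D\vp(x,m)-D\vp(y,m)$ and average over
$m\in\Delta(x,y)$. Since $G_2$ is antisymmetric, this gives $\langle G_2,\vp\rangle=\langle H,\vp\rangle$,
where
$$H(x,m)=2|m-x|^{2+\al}\int G_2(x,y)\,\frac{1_{\Delta(x,y)}(m)}{\pi|z|^{4+\al}}\,dy .$$
If $m\in\Delta(x,y)$, then $2|z|\le|m-x|\le6|z|$ and $m_1-x_1\ge\frac12|m-x|$. For such directions
\eqref{cone} gives $|f(m)-f(x)|\le c\,Df_1(x,m)$. In the second region
$|K\cdot z|\le c\eta|z||\nabla f|$. So by polar coordinates and \eqref{riesz},
$$|H(x,m)|\le\frac c{|m-x|^2}\int_{|z|\le|m-x|}|G_2(x,y)|\,dy\le c\eta|Df_1(x,m)| .$$
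Let $G(x,y)=G_1(x,y)+\frac12(H(x,y)-H(y,x))$. Define $A=1+G/Df_1$ where $G\ne0$, and $A=1$ elsewhere.
Then $A$ is symmetric and within $c\eta$ of $[\Lambda_1^{-1},\Lambda_1]$. We fix $\eta$ so that $A$ is
admissible.

\medskip\noindent\emph{Step 3: the equation.} The function $G$ vanishes unless $|x|,|y|\le10$. Let
$\chi\in C_c^\infty$ equal $1$ for $|x|\le10$, and let $U=\chi f_1=\chi x_1+(f_1-x_1)$. Then $U\in H^1$
and $A\,DU=DU+G$. Since $\langle G,\vp\rangle=\langle TK-G_3,\vp\rangle$,
\begin{equation}\label{three}
\sE(U,\vp)=\sE_0(\chi x_1,\vp)+\langle T(B-e_1),\vp\rangle-\langle G_3,\vp\rangle .
\end{equation}
The field $F=B-e_1$ is in $L^2$ and is divergence free. As $\al>1$, the middle term converges absolutely.
By Plancherel's theorem it equals
$$\int\overline{\hat\vp(\xi)}\ \hat F(\xi)\cdot\Big(\int\frac{|e^{i\xi\cdot z}-1|^2}{i\,\xi\cdot z}\,z\,k(z)\,dz\Big)d\xi .$$
The inner integral is parallel to $\xi$ by reflection symmetry, so this is $0$. Next,
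$\langle G_3,\vp\rangle=-2\int\vp(x)\int G_3(x,y)k(z)\,dy\,dx$. In polar coordinates, the inner integral is
bounded by a constant times the convolution of $|K|$ with $|x|^{-1}(1\wedge|x|^{-\al})$. This kernel is in
$L^1\cap L^{q'}$ and $K\in L^2\cap L^q$, so the convolution is in $L^2\cap L^\infty$. The same is true of
$\sL_0(\chi x_1)$. Thus \eqref{three} shows that $U\in\sS$.

Finally, keep only the pairs that lie in a common square of generation $n$. By \eqref{selfsim} there is
$c_0>0$, independent of $n$, such that
$$\norm{\Gamma U}_p^p\ge c_0\big(\theta(1+\tau)^p\rho^{p\eps/2}\big)^n .$$
By \eqref{grow} the right side tends to infinity if $\eps$ is small enough.
\end{proof}

\section{Sharpness of the differentiability exponent}

\begin{theorem}\label{T-casc}
Let $d\ge2$ and $\kappa<\kappa'<1$. If $\al$ is close enough to $2$, there exists $U\in\sS$ with
$U\notin H^{s+\kappa'(1-s)}$.
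\end{theorem}

Since $\delta_0/(1-s)\to\kappa$ as $\al\to2$, this and Theorem \ref{T-diff} prove \eqref{main3}.

\begin{proof}
By Lemma \ref{L-lift} it suffices to construct a bounded, compactly supported example on $\R$. Choose
$\Lambda_1\in(1,\Lambda)$ with $\kappa_1=2\Lambda_1/(\Lambda_1^2+1)<\kappa'$. Put
$$X_+=\frac{\Lambda_1+1}2,\qquad X_-=\frac{\Lambda_1+1}{2\Lambda_1},\qquad\theta_1=1+\frac1{\kappa_1}.$$
Then $\frac12<X_-<1<X_+$, and
\begin{equation}\label{alg}
\frac{\theta_1}{X_\pm}-1=\Lambda_1^{\mp1},\qquad 2(X_\pm-1)^2=(\theta_1-2)(2X_\pm-1).
\end{equation}
Let $\eta>0$ be small, and set $\gamma=\kappa_1\eps$, $N=\lceil e^{\eta/\gamma}\rceil$, and
$\tau=1-N^{-\gamma}$. We fix $\eta$ first and then take $\al$ close to $2$, so that $N$ is large and
$\eta/2\le\tau\le2\eta$. In Steps 1 to 3, $c$ and the constants in $O(\cdot)$ depend only on $\Lambda_1$. We
write $o(1)$ for a quantity that tends to $0$ as $\al\to2$ with $\eta$ fixed, uniformly in $j$ and $x$. We
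may always assume that such a quantity is $O(\tau^2)$.

For a function $f$ on $\R$ and $r>0$ define
$$M_f(x,r)=\frac{f(x+\frac r2)-f(x-\frac r2)}r,\qquad
Z_f(x,r)=\gamma\int_r^\infty\Big(\frac r\rho\Big)^\gamma M_f(x,\rho)\,\frac{d\rho}\rho .$$
Label a pair of points by its midpoint $x$ and length $r$. Then $\sE(f,\vp)=\langle AM_f,\vp\rangle$, where
now $\langle G,\vp\rangle=2\iint G\,M_\vp\,r^{\eps-1}\,dr\,dx$.

\medskip\noindent\emph{Step 1: an identity.} Let $S(t)=\frac2t\sin\frac t2$ and
$\Psi(t)=\gamma t^\gamma\int_t^\infty\rho^{-\gamma-1}S(\rho)\,d\rho$. The operators $M$ and $Z$ have Fourier
multipliers $i\xi S(|\xi|r)$ and $i\xi\Psi(|\xi|r)$. Let
$$I_0=\int_0^\infty S(t)^2t^{\eps-1}\,dt,\qquad I_1=\int_0^\infty S(t)\Psi(t)t^{\eps-1}\,dt,\qquad
\theta=I_0/I_1 .$$
By Plancherel's theorem and the substitution $t=|\xi|r$,
\begin{equation}\label{ident}
\langle\theta Z_v-M_v,\vp\rangle=0,\qquad v,\vp\in H^s .
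\end{equation}
We have $\Psi(t)=1-t^\gamma+O(\gamma)$ for $t\le1$ and $\Psi(t)=O(\gamma/t)$ for $t\ge1$. So
$I_0=\frac1\eps+O(1)$ and $I_1=\frac1\eps-\frac1{\eps+\gamma}+O(1)$. Hence $\theta=\theta_1+o(1)$.

\medskip\noindent\emph{Step 2: the function.} For each $X\in[X_-,X_+]$ choose $g_X:[0,1]\to[X_-,X_+]$ with
mean $X$, with $g_X(0)=g_X(1)=X$, with Lipschitz constant at most $c/\tau$, and with $g_X\in\{X_-,X_+\}$
outside a set of measure $c\tau$. A suitable step function, averaged over windows of length $\tau$, has these
properties.

Let $m_0=Y_0=1$. Given $m_j$ and $Y_j$, divide $[0,1]$ into cells of length $N^{-j-1}$. On the cell with left
endpoint $x_0$ let $X=m_j(x_0)/Y_j(x_0)$ and
$$m_{j+1}(x)=m_j(x)+Y_j(x_0)\big(g_X(N^{j+1}(x-x_0))-X\big).$$
Let $m_{j+1}=1$ outside $[0,1]$, and set $Y_{j+1}=(1-\tau)Y_j+\tau m_{j+1}$. We claim that, for a suitable $c_1$,
\begin{equation}\label{ind}
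X_-\le m_j/Y_j\le X_+,\qquad|m_j'|+|Y_j'|\le c_1\tau^{-1}N^jY_j .
\end{equation}
Assume this for $j$. Then on each cell $Y_j$ is constant up to a factor $1+o(1)$, and
\begin{equation}\label{step}
m_{j+1}=(g_X+o(1))Y_j,\qquad Y_{j+1}=(1+O(\tau))Y_j .
\end{equation}
The map $y\mapsto y/(1-\tau+\tau y)$ sends $[X_-,X_+]$ into its interior, which gives the first part of
\eqref{ind} for $j+1$. The second part holds because the new term has derivative at most
$c\tau^{-1}N^{j+1}Y_j$, while the old terms are smaller by a factor of order $1/N$.

Let $u_j(x)=\int_0^xm_j$. Since $m_{j+1}-m_j$ has mean zero on each cell, $u_j$ converges uniformly to a
function $u$ with $|u-u_j|\le cN^{-j-1}Y_j$. The function $v(x)=u(x)-x$ is supported in $[0,1]$. If
$|x-x'|\le N^{-j}$, then $Y_j(x')=(1+O(\tau))Y_j(x)$, by \eqref{ind} and \eqref{step} for $j-1$. Now let
$N^{-j-1}<r\le N^{-j}$. Comparing $u$ with $u_{j+1}$, and then with $u_j$, we get
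\begin{gather}
X_--c\tau\le M_u(x,r)/Y_j(x)\le X_++c\tau,\label{Mu}\\
|M_u(x,r)-m_j(x)|\le c\tau^{-1}\big(N^jr+N^{-j-1}/r\big)Y_j(x).\label{Mu2}
\end{gather}
By the definition of $Z_u$,
\begin{equation}\label{rec}
Z_u(x,r)=(N^jr)^\gamma Z_u(x,N^{-j})+\gamma\int_r^{N^{-j}}\Big(\frac r\rho\Big)^\gamma M_u(x,\rho)\,\frac{d\rho}\rho .
\end{equation}
Taking $r=N^{-j-1}$ and using \eqref{Mu2} and $\gamma=o(1)$,
$$Z_u(x,N^{-j-1})=(1-\tau)Z_u(x,N^{-j})+(1+o(1))\tau m_j(x).$$
Also $Z_u(x,1)=1+o(1)$. All terms are positive, so comparison with the recursion for $Y_j$ gives
$Z_u(x,N^{-j-1})=(1+o(1))Y_j(x)$. In \eqref{rec} the integral carries total weight at most $\tau$. Hence
$Z_u(x,r)=(1+O(\tau))Y_j(x)$. With \eqref{alg} and \eqref{Mu} we conclude that, if $\eta$ is small,
\begin{equation}\label{adm}
\Lambda^{-1}\le\theta\,Z_u/M_u-1\le\Lambda\qquad\text{for }r\le1 .
\end{equation}

\medskip\noindent\emph{Step 3: regularity.} Let $F_j=\int_0^1Y_j(2m_j-Y_j)$. Since $X_->\frac12$, we have
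$F_j\asymp\int_0^1Y_j^2$. The definition of $Y_{j+1}$ gives
$$Y_{j+1}(2m_{j+1}-Y_{j+1})=Y_j(2m_{j+1}-Y_j)+(2\tau-\tau^2)(m_{j+1}-Y_j)^2 .$$
The first term on the right has integral $(1+o(1))F_j$, because $m_{j+1}-m_j$ has mean zero on each cell. By
\eqref{step} and \eqref{alg}, the integral of $2(m_{j+1}-Y_j)^2$ is $(\theta_1-2+O(\tau))F_j$. Since
$\gamma\log N=\tau+O(\tau^2)$,
$$F_{j+1}/F_j=1+(\theta_1-2)\tau+O(\tau^2)=N^{\eps(1-\kappa_1+O(\tau))}.$$
Now $[v]_\sigma^2=2\iint M_v^2\,r^{1-2\sigma}\,dr\,dx$ and $M_v=M_u-1$. By \eqref{Mu}, for $\sigma\in(0,1)$ we
have $v\in H^\sigma$ if and only if $\sum_jN^{-2j(1-\sigma)}F_j<\infty$. The quantity $2(1-\sigma)$ equals
$\eps$ when $\sigma=s$, and equals $\eps(1-\kappa')$ when $\sigma=s+\kappa'(1-s)$. So for small $\eta$,
$$v\in H^s,\qquad v\notin H^{s+\kappa'(1-s)}.$$

\medskip\noindent\emph{Step 4: the equation.} Let $\chi\in C_c^\infty$ equal $1$ on $[-5,5]$, and let
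$U=\chi x+v$. Let $\chi_0\in C_c^\infty(-4,4)$ take values in $[0,1]$ and equal $1$ on $[-3,3]$. Put
$\omega(x,r)=\chi_0(x)1_{\{r\le1\}}$ and
$$A=(1-\omega)(\theta-1)+\omega\,(\theta Z_u/M_u-1).$$
This is admissible by \eqref{adm} and because $1<\theta_1-1<\Lambda_1$. Since $Z_u-M_u=Z_v-M_v$, and $M_U=M_u$
where $\omega\ne0$,
$$AM_U=(\theta Z_v-M_v)+(\theta-1)M_{\chi x}-\theta(1-\omega)(Z_v-M_v).$$
The first term contributes nothing to $\sE(U,\vp)$, by \eqref{ident}. The second contributes
$(\theta-1)\sE_0(\chi x,\vp)$. For the third we use $\int FM_\vp\,dx=-\int M_F\,\vp\,dx$. When $r>1$, the
function $F=Z_v-M_v$ has norm at most $c/r$ in $L^2\cap L^\infty$, so $M_F$ has norm at most $c/r^2$. When
$r\le1$ and $|x|\ge3$, we have $M_v=0$ and
$$Z_v(x,r)=c\,r^\gamma\int_0^1v(y)\operatorname{sgn}(y-x)|y-x|^{-2-\gamma}\,dy .$$
So for $r\le1$ the function $F=(1-\chi_0)(Z_v-M_v)$ has derivative bounded in $L^2\cap L^\infty$, and hence so
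is $M_F$. Both bounds are integrable against $r^{\eps-1}\,dr$. Therefore $U\in\sS$.
\end{proof}

\section{Strong stability}

Let $A$ and $\wt A$ be admissible, with semigroups $P_t$ and $\wt P_t$, and suppose
$|A(x,y)-\wt A(x,y)|\le G(x)$. Following \cite{CHQZ}, Bass and Ren bounded $\norm{P_tf-\wt P_tf}_2$ by a multiple
of $\norm G_q^{1/2}$ for some large $q$. We obtain a linear bound with an explicit range of $q$.

\begin{theorem}\label{T-stab}
Let $p$ be as in Theorem \ref{T-meyers}(3) and let $q=p/(p-2)$. There exists $c_1$ depending only on
$d,\al,\Lambda$, and $p$ such that
$$\norm{P_tf-\wt P_tf}_2\le c_1t^{-d/(\al q)}\norm G_q\norm f_2 .$$
\end{theorem}

\begin{proof}
For $g\in L^2$, differentiating $(\wt P_{t-r}f,P_rg)$ in $r$ gives
$$(P_tf-\wt P_tf,g)=\int_0^t(\wt\sE-\sE)(\wt P_{t-r}f,P_rg)\,dr .$$
By the Cauchy--Schwarz inequality in $y$ and H\"older's inequality in $x$, the integrand is at most
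$\norm G_q\norm{\Gamma\wt P_{t-r}f}_p\norm{\Gamma P_rg}_p$. Apply Theorem \ref{T-meyers}(2). Since $\beta<1/2$,
the integral of $(r(t-r))^{-1/2-\beta}$ over $(0,t)$ is $ct^{-2\beta}$, and $2\beta=d/(\al q)$.
\end{proof}

\section{Proofs of Lemmas \ref{L-approx} and \ref{L-lift}}\label{S-lemmas}

\begin{proof}[Proof of Lemma \ref{L-approx}]
Let $u=Rg$ and $u_n=R_ng$, and let $\sE_n$ and $\sL_n$ correspond to $A_n$. With $v=u_n-u$,
$$\sE_n(v,v)+(v,v)=(\sE-\sE_n)(u,v)\le c\Big(\iint_{|x-y|\le1/n}(Du)^2\,k(y-x)\,dy\,dx\Big)^{1/2}[v]_s .$$
So $u_n\to u$ in $\sF$. The operator $B_n=\sL_n-\sL_0$ comes from a jump kernel that is uniformly integrable in
each variable, and is therefore bounded on $L^2$ and on $L^\infty$. We have
$u_n=(1-\sL_0)^{-1}(g+B_nu_n)$, and $\sL_0$ is a multiple of the fractional Laplacian. Hence $u_n\in H^\al$. If
$g$ is bounded, then so is $g+B_nu_n$. The gradient of the heat kernel of $\sL_0$ has $L^1$ norm $ct^{-1/\al}$,
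so for $\al>1$ the kernel of $(1-\sL_0)^{-1}$ has an integrable gradient. Thus $u_n$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-lift}]
Let $\sL U=h$ on $\R^n$ with coefficient $A$. Write points of $\R^d$ as $(x,x')$ with $x\in\R^n$, and use the
coefficient $A(x,y)$ on $\R^d$. Let $\zeta\in C_c^\infty(\R^{d-n})$ equal $1$ for $|x'|\le2$, and set
$\wt U(x,x')=U(x)\zeta(x')$. The Fourier transform shows that $\wt U\in H^\sigma$ if and only if $U\in H^\sigma$.

Let $\sL^t$ and $\wt\sL^t$ be the operators on $\R^n$ and $\R^d$ with the jumps restricted to $|y-x|>t$.
Integrating first in the extra variables,
$$\wt\sL^t\wt U(x,x')=c\,\zeta(x')\sL^tU(x)+2\int_{|z|>t}A(x,x+z)U(x+z)\Theta(x',z)\,dz,$$
where
$$\Theta(x',z)=\frac12\int\frac{\zeta(x'+z')+\zeta(x'-z')-2\zeta(x')}{(|z|^2+|z'|^2)^{(d+\al)/2}}\,dz' .$$
For $q=2$ and $q=\infty$ the numerator has $L^q(dx')$ norm at most $c(1\wedge|z'|^2)$. Hence
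$\int\norm{\Theta(\cdot,z)}_q\,dz<\infty$, and the second term converges in $L^2\cap L^\infty$ as $t\to0$. The
first converges to $c\zeta h$ as a distribution. So $\wt U\in\sS(d,\al,\Lambda)$.

Finally, if $|x'|\le1$, then keeping only the jumps with $|z'|\le|z|\le1$ gives
$$\Gamma\wt U(x,x')^2\ge c\int_{|z|\le1}(D_zU(x))^2|z|^{-n-\al}\,dz .$$
The part of $\Gamma U(x)^2$ coming from $|z|>1$ is in $L^1\cap L^\infty$. Therefore $\Gamma\wt U\in L^p$ implies
$\Gamma U\in L^p$.
\end{proof}

\end{document}
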